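# Passive scalars with rough divergence-free drifts: a short proof from Nash's estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Albritton and Dong on advection–diffusion with a supercritical divergence-free drift. They cover local boundedness, the Harnack inequality, heat kernel bounds and sharpness, and use no De Giorgi or Moser iteration. The argument also removes the hypothesis $b\in L^2_tH^{-1}_x$ from the Harnack inequality and settles the endpoint cases left open in their preprint. One clause of the preprint, the kernel bound in $L^p_xL^q_t$ with $p<q$, is false as printed. We disprove it and prove a corrected bound.

## 1. Results

Let $n\ge2$ and $L=\partial_t-\Delta+b\cdot\nabla$. All drifts $b$ are smooth and divergence free. For $p,q\in[1,\infty]$, the symbol $\|b\|$ denotes one of two norms.

| Case | Norm | $\zeta$ | $\sigma$ |
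|---|---|---|---|
| (A) | $L^q_tL^p_x$ | $\frac2q+\frac np$ | $0$ |
| (B) | $L^p_xL^q_t$, with $p\le q$ | $\frac3q+\frac{n-1}p$ | $\frac1p-\frac1q$ |

Put $\kappa=1-\zeta/2$ and $a=\zeta/2-1/q$. If $\zeta<2$, then $0<\kappa\le1$ and $0\le a\le1-\kappa$.

Let $D$ be a bounded smooth domain or $\mathbb R^n$, and let $J$ be a compact interval. For $b\in C_c^\infty(\overline D\times J)$, let $G_D(x,t;y,s)$ be the Dirichlet Green function of $L$. Write $\Gamma=G_{\mathbb R^n}$.

**Theorem 1 (kernel bound).** *Let $\zeta<2$, $\nu>0$ and $\nu\ge a$. With $r=|x-y|$ and $\tau=t-s>0$,*
$$G_D(x,t;y,s)\le C\tau^{-n/2}\exp\Big(-c\min\Big\{\frac{r^2}{\tau},\Big(\frac{r^{1+\sigma}}{\|b\|\tau^\kappa}\Big)^{1/\nu}\Big\}\Big),\tag{1}$$
*where $C,c>0$ depend only on $n,p,q,\nu$.*

Now let $\Omega'\Subset\Omega$ be bounded domains and $S<S'<T$. Put $Q=\Omega\times(S,T]$ and $Q'=\Omega'\times(S',T]$.

**Theorem 2 (local estimates).** *Let $b\in C^\infty(Q)$ with $\|b\|<\infty$. Assume that $\zeta<2$, or that the norm is that of $L^1_tL^\infty_x$ ("bounded total speed"). Let $u\in C^\infty(Q)$.*

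*(a) If $Lu\le0$, then $\sup_{Q'}u\le C\|u_+\|_{L^1(Q)}$. In particular, solutions satisfy $\sup_{Q'}|u|\le C\|u\|_{L^1(Q)}$.*

*(b) If $Lu=0$, $u>0$, and $I_1,I_2\Subset(S,T]$ are intervals with $\sup I_1<\inf I_2$, then*
$$\sup_{\Omega'\times I_1}u\le C\inf_{\Omega'\times I_2}u.$$

*The constants depend only on $n,p,q$, the sets involved and an upper bound for $\|b\|$. For bounded total speed they also depend on the modulus of continuity of $t\mapsto\int_S^t\|b(t')\|_\infty\,dt'$.*

**Theorem 3 (sharpness).**

*(a) On $B_1\times(0,1)$ there are a smooth drift $b$ and a smooth solution $u\in L^\infty_tL^1_x$ with $\sup_{B_{1/2}\times(0,t)}u\to\infty$ as $t\uparrow1$. This one drift belongs to every space (A) or (B) with $\zeta\ge2$, except $L^1_tL^\infty_x$.*

*(b) For bounded total speed, the constant in Theorem 2(a) cannot be bounded in terms of $\|b\|_{L^1_tL^\infty_x}$, even for solutions.*

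*(c) For $n\ge3$, the estimate in Theorem 2(a) fails for steady solutions with steady drifts bounded in $L^{(n-1)/2}(B_1)$.*

### Relation to the theorems of Albritton and Dong

Theorems 2 and 3 contain every assertion of [AD, Theorems 1.1 and 1.2] other than the kernel bounds. In our notation, those bounds say that for $1\le\zeta<2$,
$$\Gamma\le C\tau^{-\frac n2}\Big(1+M_0\tau^{-\frac{\zeta-1}{2\kappa}}\Big)^{\frac{n+2}2}\Big[e^{-cr^2/\tau}+\exp\Big(-c\Big(\frac r{(M_0\tau)^\kappa}\Big)^{\frac1{1-\kappa}}\Big)\Big],\tag{2}$$
where $M_0=C\|b\|^{1/\kappa}+\frac14$.

Theorem 1 with $\nu=1-\kappa$ implies (2) in case (A). It also implies (2) in case (B) when $p=q$ or $r\ge1$. The remaining case is false.

**Proposition 4.** *In case (B) with $p<q$ and $1\le\zeta<2$, estimate (2) fails, even if $C$ and $c$ may depend on an upper bound for $\|b\|$.*

The reason is that the norm scales with exponent $\zeta+\sigma$ rather than $\zeta$. If the constants may depend on $b$ itself, then (2) does hold, by Theorem 1 in $L^\infty_tL^n_x$ with $\nu=\frac12$.

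All comparisons here are with the July 2021 preprint. I have not had access to the later journal version. As I recall, it revises the kernel bounds, so I claim no priority for this correction.

### Previous work

Local boundedness is due to Nazarov and Ural'tseva [NU] in case (A) and to X. Zhang [Z] in case (B). Ignatova, Kukavica and Ryzhik [IKR] treated the Harnack inequality under the extra assumption $b\in L^\infty_tL^2_x$. Qian and Xi [QX] proved the kernel bound in case (A) for $D=\mathbb R^n$, $n\ge3$ and $1\le\zeta<2$. These proofs use De Giorgi or Moser iteration.

The only treatment of the full statement that I know is [AD]. Its local boundedness proof uses mixed-norm interpolation, hole filling, Moser iteration and a further iteration to lower the exponent. Its Harnack proof assumes $b\in L^2_tH^{-1}_x$, and uses a Hodge decomposition, a weighted Poincaré inequality, a Riccati comparison and the Bombieri–Giusti–Moser lemma. Sharpness takes two time-dependent constructions and a steady one.

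### What is new

* The kernel bound follows from one weighted energy estimate, Nash's estimate and Cauchy–Schwarz.
* Both local estimates follow from two facts: the Green function is bounded, and it loses little mass in a short time.
* The Harnack inequality needs **no additional hypothesis on $b$**, and none of the four tools just listed.
* One ball of fixed radius moving at constant speed gives all the time-dependent counterexamples. These include the line $\zeta=2$ in case (B), left open in [AD, Remark 4.4]. The steady counterexample is an explicit formula.

Several ideas are borrowed. Exponential weights are due to Davies [D]. The choice of good spheres comes from Kontovourkis [Ko], Bella–Schäffner [BS] and [Z, AD]. Step 2 in Section 3 is in the spirit of Grigor'yan [G] and of Coulhon's extrapolation argument [C]. Deriving Harnack's inequality from kernel estimates follows Nash [N] and Fabes–Stroock [FS], and the shifted logarithm is Kruzhkov's device [Kr]. Carrying a concentrated mass into the domain, and using a shear flow in the steady case, are ideas of [AD]. A moving ball also appears in Feng–Zhao [FZ].

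## 2. Classical tools

We use the following facts about equations with smooth coefficients [F].

The function $G=G_D$ is nonnegative, continuous for $t>s$, and satisfies the Chapman–Kolmogorov identity. Since $\operatorname{div}b=0$, the adjoint of $L$ becomes an operator of the same form after time reversal, and its drift has the same norm. So every estimate in the variables $(x,t)$ has a *dual* in $(y,s)$.

The maximum principle gives $\int G\,dy\le1$, and dually $\int G\,dx\le1$. If $D$ is bounded and $w\ge0$ is smooth on $\overline D\times[s,t]$ with $Lw\ge0$, it also gives
$$w(x,t)\ge\int_DG_D(x,t;y,s)\,w(y,s)\,dy.\tag{3}$$

Next, recall Nash's estimate [N]. For the Dirichlet solution with initial value $u_0$, Nash's inequality $\|u\|_2^{2+4/n}\le C\|\nabla u\|_2^2\|u\|_1^{4/n}$ gives
$$\tfrac d{dt}\|u\|_2^2=-2\|\nabla u\|_2^2\le-c\|u\|_2^{2+4/n}\|u_0\|_1^{-4/n}.$$
Integrating, and then using duality and Chapman–Kolmogorov, we get
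$$\|u(t)\|_2\le Ct^{-\frac n4}\|u_0\|_1,\qquad\|G(\cdot,t;y,s)\|_2\le C(t-s)^{-\frac n4},\qquad G\le C(t-s)^{-\frac n2}.\tag{4}$$
Here $C$ depends only on $n$.

Finally, we use the ordinary Poincaré inequality and the Gagliardo–Nirenberg inequality. On $\mathbb R^d$, or on a $d$-dimensional sphere of radius in $[1,2]$, the latter gives
$$\int|b|v^2\le\|b\|_p\|v\|_{2p'}^2\le C\|b\|_p\|v\|_2^{2-2\gamma}\|v\|_{H^1}^{2\gamma}\qquad\text{if }p\ge1,\ \gamma=\tfrac d{2p}<1.\tag{5}$$

## 3. The kernel bound

Extend $b$ by zero outside $D\times J$. In the proofs of Theorems 1 and 2, only the following lemma distinguishes (A) from (B).

**Lemma 5.** *Let $\zeta<2$. There is a bounded Lipschitz function $\psi\ge0$ with $|\nabla\psi|\le1$, $\psi=0$ on $B_1$ and $\psi\ge\frac12$ outside $B_2$, such that*
$$\int|b(x,t)|\,|\nabla\psi|\,v^2\,dx\le\beta(t)\,\|v\|_2^{2-2a}\|v\|_{H^1}^{2a}\qquad\text{for all }v\in H^1(\mathbb R^n),$$
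*where $\|\beta\|_{L^q}\le C\|b\|$.*

*Proof.* We take $\psi(x)=|\mathcal R\cap(0,|x|)|$ for a set $\mathcal R\subset(1,2)$ of measure at least $\frac12$. In case (A), take $\mathcal R=(1,2)$ and apply (5), noting that $a=n/(2p)$.

In case (B), put $b_\rho(t)=\|b(\cdot,t)\|_{L^p(\partial B_\rho)}$. Since $p\le q$, the inequalities of Minkowski and Hölder give $\int_1^2\|b_\rho\|_{L^q_t}\,d\rho\le\|b\|$. Hence
$$\mathcal R=\{\rho\in(1,2):\|b_\rho\|_{L^q_t}\le2\|b\|\}$$
has measure at least $\frac12$. By Fubini, $\beta_0(t)=\|b_\rho(t)\|_{L^q(\mathcal R,d\rho)}$ satisfies $\|\beta_0\|_{L^q}\le2\|b\|$.

By density we may take $v\in C_c^\infty$. Put
$$f(\rho)=\int_{\partial B_\rho}v^2,\qquad h(\rho)=\int_{\partial B_\rho}(v^2+|\nabla v|^2),\qquad\gamma=\frac{n-1}{2p}.$$
Then $\gamma+1/q<1$. Integrating the radial derivative of $v^2$ along rays from $\rho$ to infinity gives $\sup f\le2\|v\|_2\|\nabla v\|_2$. By (5) on each sphere and Hölder's inequality in $\rho$,
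$$\int|b||\nabla\psi|v^2\le C\int_{\mathcal R}b_\rho f^{1-\gamma}h^\gamma\,d\rho\le C\beta_0(t)\,(\sup f)^{\frac1q}\Big(\int f\Big)^{1-\gamma-\frac1q}\Big(\int h\Big)^\gamma.$$
This proves the claim, because $a=\gamma+\frac1{2q}$. ∎

**Proof of Theorem 1.** The rescaling $b\mapsto Rb(Rx,R^2t)$ multiplies $\|b\|$ by $R^{2\kappa-1-\sigma}$, so (1) is scale invariant. We may therefore assume $(y,s)=(0,0)$, $|x|=4$ and $J=[0,\tau]$.

Let $u$ be the Dirichlet solution with initial value $0\le u_0\in C_c^\infty(B_1\cap D)$, where $\int u_0=1$. For $\lambda\ge1$ put
$$v=e^{\lambda\psi}u,\qquad F(\lambda,t)=\|v(t)\|_2,\qquad\mu=\frac1{1-a}.$$

*Step 1: energy.* Integration by parts, Lemma 5 and Young's inequality give
$$\frac12\frac d{dt}\|v\|_2^2=-\|\nabla v\|_2^2+\int\big(\lambda^2|\nabla\psi|^2+\lambda b\cdot\nabla\psi\big)v^2\le\big(\lambda^2+1+(\lambda\beta)^\mu\big)\|v\|_2^2.$$
Since $1/\mu=\kappa+1/q$, Hölder's inequality gives $\|\beta\|_{L^\mu(0,t)}\le C_0\|b\|t^\kappa$. So for $0\le t'\le t\le\tau$,
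$$F(\lambda,t)\le e^{E(\lambda,t)}F(\lambda,t'),\qquad E(\lambda,t)=2\lambda^2t+(C_0\|b\|\lambda t^\kappa)^\mu.\tag{6}$$

*Step 2: doubling the weight.* Define
$$\Sigma=\sup_{\lambda\ge1,\ 0<t\le\tau}t^{n/4}e^{-2E(\lambda,t)}F(\lambda,t).$$
This is finite by (6), because $F(\lambda,0)=\|u_0\|_2$. With $\delta=4^{-1/\kappa}$ we have $E(2\lambda,\delta t)\le E(\lambda,t)$. By Cauchy–Schwarz and (4),
$$F(\lambda,\delta t)^2\le F(2\lambda,\delta t)\,\|u(\delta t)\|_2\le C\,\Sigma\,t^{-n/2}e^{2E(\lambda,t)}.$$
Inserting this in (6) with $t'=\delta t$ gives $\Sigma\le C\Sigma^{1/2}$. Thus $\Sigma$ is bounded independently of $u_0$. Letting $u_0$ tend to the Dirac mass at $0$, Fatou's lemma gives
$$\|G(\cdot,t;0,0)\|_{L^2(D\setminus B_2)}\le Ct^{-n/4}e^{2E(\lambda,t)-\lambda/2}\qquad(\lambda\ge1).\tag{7}$$

*Step 3: conclusion.* Take $t=\tau/2$ and $\lambda=c_0\min\{1/t,(\|b\|t^\kappa)^{-1/\nu}\}$. If $\lambda\ge1$, then $\lambda^a\le\lambda^\nu$, so for small $c_0$,
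$$E(\lambda,t)/\lambda=2\lambda t+(C_0\|b\|t^\kappa\lambda^a)^\mu\le2c_0+(C_0c_0^\nu)^\mu\le\tfrac18.$$
The left side of (7) is then at most $C\tau^{-n/4}e^{-\lambda/4}$. If $\lambda<1$, the same bound follows from (4). Now write
$$G(x,\tau;0,0)=\int_DG(x,\tau;z,\tau/2)\,G(z,\tau/2;0,0)\,dz.$$
Every $z$ satisfies $|z|\ge2$ or $|z-x|\ge2$. On each region apply Cauchy–Schwarz. Estimate one factor by the bound just proved and the other by (4), using the dual forms for the first factor. The result is $G\le C\tau^{-n/2}e^{-\lambda/4}$, which is (1). ∎

## 4. Local boundedness

In Sections 4 and 5 we assume the hypotheses of Theorem 2, and constants depend on the data listed there. Put $m=3/\kappa$ if $\zeta<2$, and $m=3$ for bounded total speed.

**Lemma 6 (little mass is lost).** *Let $B_r(y)\subset D\Subset\Omega$, with $D$ smooth and $r\le1$. Let $S<s<t\le T$. The quantities*
$$1-\int_DG_D(x,t;y,s)\,dx\qquad\text{and}\qquad1-\int_DG_D(y,t;x,s)\,dx$$
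*are at most $Cr^{-2}\int_s^t(1+\|b(t')\|_\infty)\,dt'$. If $\zeta<2$ and $t-s\le r^m$, they are at most $Cr$.*

*Proof.* By duality it suffices to treat the first quantity. Let $g=G_D(\cdot,\cdot\,;y,s)$. Test its equation with a standard cutoff $\phi\in C_c^\infty(B_r(y))$ equal to $1$ on $B_{r/2}(y)$:
$$1-\int g(t)\le1-\int g(t)\phi=-\int_s^t\!\!\int g\,(\Delta\phi+b\cdot\nabla\phi)\le\frac C{r^2}\int_s^t\!\!\int_{B_r(y)\setminus B_{r/2}(y)}(1+|b|)\,g.$$
The first assertion follows from $\int g\,dx\le1$.

For the second, let $0<\tau\le r^m$. Since $\kappa,\sigma\le1$,
$$\min\{r^2/\tau,\ r^{1+\sigma}/\tau^\kappa\}\ge r^2\tau^{-\kappa}\ge\tau^{-\kappa/3}.$$
So on the annulus, Theorem 1 with $\nu=1$ gives
$$g(x,s+\tau)\le C\tau^{-n/2}\exp(-c\tau^{-\kappa/3})\le C\tau\le Cr^3.$$
It remains to use $\int_Q(1+|b|)\le C$. ∎

**Proof of Theorem 2(a).** We will define sets $K_r$, decreasing in $r$ and contained in a fixed compact subset of $Q$. Writing $M(r)=\sup_{K_r}u_+$, we will show that
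$$u(x_0,t_0)\le C(t_0-s)^{-n/2}\|u_+(s)\|_{L^1(\Omega)}+CrM(r)\tag{8}$$
whenever $r\le1$, $(x_0,t_0)\in K_{2r}$ and $0<t_0-s\le r^m$.

Assume (8) for the moment. Average over $t_0-s\in(r^m/2,r^m)$ and put $k=m(n+2)/2$. This gives
$$M(2r)\le Cr^{-k}\|u_+\|_{L^1(Q)}+CrM(r).$$
Choose $r_0\le\frac12$ with $2^kCr_0\le\frac12$. The finite number $H=\sup_{r\le2r_0}r^kM(r)$ then satisfies $H\le2^kC\|u_+\|_{L^1(Q)}+H/2$. Hence
$$M(r)\le Cr^{-k}\|u_+\|_{L^1(Q)}\qquad(r\le2r_0).\tag{9}$$

*The case $\zeta<2$.* Fix $\Omega'\Subset D\Subset\Omega$ and $S<t_1<S'$. Put
$$K_r=\{(x,t):B_r(x)\subset D,\ t_1+r\le t\le T\}.$$
This contains $Q'$ for a fixed small $r$, so (9) proves the theorem.

To check (8), note that $M(r)-u$ is a nonnegative supersolution on $\overline{B_r(x_0)}\times[s,t_0]\subset K_r$. With $G=G_{B_r(x_0)}(x_0,t_0;\cdot,s)$, inequality (3) reads
$$u(x_0,t_0)\le\int G\,u(s)+M(r)\Big(1-\int G\Big).$$
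Now (4) and Lemma 6 give (8).

*Bounded total speed.* Choose $R<\operatorname{dist}(\Omega',\partial\Omega)$. Then choose $t_*<S'-S$ so that $\int\|b(t)\|_\infty dt\le R/2$ over every interval of length $t_*$. Translate a given point of $Q'$ to $(0,t_*)$, and put
$$A(t)=\int_0^t\max_{\overline{B_R}}|b(\cdot,t')|\,dt',\qquad K_r=\{|x|+A(t)\le R-r,\ r\le t\le t_*\}.$$
The point $(0,t_*)$ lies in $K_r$ for $r\le\min\{R/2,t_*\}$, so again it suffices to check (8).

Let $\xi=|x-x_0|+A(t)-A(t_0)$ and $W=\{\xi\le r,\ s\le t\le t_0\}$. Then $W\subset K_r$. In $W$ we have $\xi\le|x-x_0|$, so $\xi_+^3$ is $C^2$ in $x$ and $\Delta\xi_+^3\le3(n+1)r$. Also $(\partial_t+b\cdot\nabla)\xi_+^3\ge0$. Therefore
$$\varphi=r^{-3}\xi_+^3+3(n+1)r^{-2}(t-s)$$
is a nonnegative supersolution in $W$, with $\varphi\ge1$ on the lateral boundary $\{\xi=r\}$. The maximum principle in $W$ gives
$$u(x,t)\le\int_{B_R}G_{B_R}(x,t;y,s)\,u_+(y,s)\,dy+M(r)\varphi(x,t).$$
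Since $\varphi(x_0,t_0)\le3(n+1)r$, estimate (4) gives (8). ∎

## 5. The Harnack inequality

**Proof of Theorem 2(b).** Fix connected smooth domains $V,D$ with $\Omega'\Subset V\Subset D\Subset\Omega$. By Lemma 6 we can choose $0<\tau\le\inf I_2-\sup I_1$, depending only on the data, such that
$$\int_DG_D(x,t;y,s)\,dx\ge\tfrac12\qquad\text{for }y\in V,\ 0<t-s\le2\tau.$$
We claim that
$$\inf_Vu(\cdot,t)\ge c\int_Vu(y,s)\,dy\qquad\text{if }\tau\le t-s\le2\tau.\tag{10}$$
Normalize $\int_Vu(s)=1$, and put $J=(t-\tau/2,t]$.

*Step 1: $u$ is bounded below on a set of definite measure.* For $t'\in J$, let
$$v(x)=\int_VG_D(x,t';y,s)\,u(y,s)\,dy.$$
Then $v\le u(\cdot,t')$ by (3), $v\le C$ by (4), and $\int_Dv\ge\frac12$. Put $c_1=1/(4|D|)$. The set $\{v<c_1\}$ carries at most $\frac14$ of this mass, so
$$|\{x\in D:u(x,t')\ge c_1\}|\ge c\qquad\text{for all }t'\in J.\tag{11}$$

*Step 2: a bounded logarithm.* For $\Lambda\ge1$ put
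$$w=\Phi(u)=\log\frac{1+u}{e^{-\Lambda}+u}.$$
No constant below depends on $\Lambda$. We have $0\le w\le\Lambda$ and
$$\Phi''=(e^{-\Lambda}+u)^{-2}-(1+u)^{-2}\ge(\Phi')^2.$$
Hence $Lw\le-|\nabla w|^2$. Test this with $\eta^2$, where $0\le\eta\in C_c^\infty(\Omega)$ equals $1$ on $D$. Using $\operatorname{div}b=0$, we get
$$\int_J\!\int\eta^2|\nabla w|^2\le\Lambda\int\eta^2+2\int_J\!\int\eta|\nabla\eta||\nabla w|+\Lambda\int_J\!\int|b||\nabla\eta^2|.$$
Since $\|b\|_{L^1(Q)}\le C$, Young's inequality gives $\|\nabla w\|_{L^2(D\times J)}\le C\sqrt\Lambda$.

On the sets in (11) we have $w\le\log(1+1/c_1)$. So Poincaré's inequality gives $\|w(t')\|_{L^1(D)}\le C+C\|\nabla w(t')\|_{L^2(D)}$ for each $t'\in J$. Thus $\|w\|_{L^1(D\times J)}\le C\sqrt\Lambda$.

As $w$ is a subsolution, Theorem 2(a) on $D\times J$ gives $w(\cdot,t)\le C_1\sqrt\Lambda$ on $V$. Therefore
$$u(\cdot,t)\ge e^{-C_1\sqrt\Lambda}-e^{-\Lambda}\qquad\text{on }V.$$
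Choosing $\Lambda=(C_1+1)^2$ proves (10).

*Step 3: conclusion.* Any interval $[s,t]\subset(S,T]$ of length at least $\tau$ splits into at most $(T-S)/\tau$ intervals with lengths in $[\tau,2\tau]$. Since $\int_Vu\ge|V|\inf_Vu$, inequality (10) holds for all $t-s\ge\tau$, with a smaller $c$. Applying Theorem 2(a) on $V\times(S,\sup I_1]$, we conclude that
$$\sup_{\Omega'\times I_1}u\le C\int_S^{\sup I_1}\!\!\int_Vu\le C\inf_{\Omega'\times I_2}u.\qquad∎$$

## 6. Counterexamples

### A moving ball

Take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and $\eta\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$. The field
$$U=\big(\partial_2(x_2\chi),-\partial_1(x_2\chi),0,\dots,0\big)$$
is divergence free and equals $e_1$ on $B_1$. For $0<\varepsilon\le\ell$ and $N\ge1$, put $\tau=N\varepsilon^2$ and
$$b(x,t)=\frac\ell\tau\,\eta\Big(\frac t\tau\Big)\,U\Big(\frac{x-\ell te_1/\tau}\varepsilon\Big).\tag{12}$$

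We have $|b|\le C\ell/\tau$. At each time in $(-\tau,2\tau)$, the drift is supported in a ball of radius $2\varepsilon$. This ball sweeps out a tube of volume at most $C\ell\varepsilon^{n-1}$, and covers each point for a time at most $4\varepsilon\tau/\ell$. Hence
$$\|b\|_{L^q_tL^p_x}\le C\frac\ell\tau\,\tau^{\frac1q}\varepsilon^{\frac np},\qquad\|b\|_{L^p_xL^q_t}\le C\frac\ell\tau\Big(\frac{\varepsilon\tau}\ell\Big)^{\frac1q}(\ell\varepsilon^{n-1})^{\frac1p}.$$
In both cases (A) and (B), this says
$$\|b\|\le C\,\ell^{1+\sigma}N^{\frac1q-1}\varepsilon^{\zeta-2}.\tag{13}$$

In the variable $z=x-\ell te_1/\tau$, the operator $L$ is the heat operator on $\{|z|<\varepsilon,\ 0<t<\tau\}$. By the maximum principle, $\Gamma$ dominates the Dirichlet heat kernel of $B_\varepsilon$ there. Let $(\lambda_i,\varphi_i)$ be the normalized Dirichlet eigenpairs of $B_1$. Since $\varphi_1(0)\ne0$,
$$\Gamma(\ell e_1,\tau;0,0)\ge\varepsilon^{-n}\sum_ie^{-\lambda_iN}\varphi_i(0)^2\ge c\,\varepsilon^{-n}e^{-\lambda_1N}.\tag{14}$$

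**Proof of Theorem 3(a).** For $j\ge1$ take
$$\ell=2,\qquad N_j=2^j,\qquad\varepsilon_j=e^{-4^j},\qquad\tau_j=N_j\varepsilon_j^2,\qquad t_j=1-2^{-j}.$$
Let $b_j$ be the drift (12), translated so that $(0,0)$ moves to $(-2e_1,t_j)$. The intervals $(t_j-\tau_j,t_j+2\tau_j)$ are disjoint and accumulate only at $1$. So $b=\sum b_j$ is smooth for $t<1$. By (13),
$$\|b\|\le C\sum_j2^{-j(1-1/q)}\varepsilon_j^{\zeta-2}.$$
This is finite if $\zeta>2$, or if $\zeta=2$ and $q>1$. The only space with $\zeta=2$ and $q=1$ is $L^1_tL^\infty_x$.

Let $\Gamma$ be the fundamental solution for $b$, extended by zero for $t\le s$. Put
$$u(x,t)=\sum_j2^{-j}\,\Gamma(x,t;-2e_1,t_j).$$
The sum is locally finite for $t<1$, and the poles lie outside $\overline{B_1}$. So $u$ is a smooth solution in $B_1\times(0,1)$, and $\|u(t)\|_1\le1$. By (14),
$$u(0,t_j+\tau_j)\ge c\,2^{-j}\exp(n4^j-\lambda_12^j)\to\infty.\qquad∎$$

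**Proof of Theorem 3(b).** Use each $b_j$ alone. By (13), these drifts are bounded in $L^1_tL^\infty_x$. Their fundamental solutions with pole $(-2e_1,t_j)$ have norm at most $1$ in $L^1(B_1\times(0,1))$. By (14), their values at $(0,t_j+\tau_j)$ tend to infinity. ∎

**Proof of Proposition 4.** Here $\sigma>0$ and $0<\kappa\le\frac12$. In (12) take $N=1$, $\tau=\varepsilon^2\to0$ and $\ell=\tau^{\kappa/(1+\sigma)}\ge\varepsilon$. Then $\|b\|\le C$ by (13), while $\Gamma(\ell e_1,\tau;0,0)\ge c\tau^{-n/2}$ by (14).

On the other hand, $M_0$ stays bounded, and
$$\ell/\tau^{1/2}\ge\ell/\tau^\kappa=\tau^{-\kappa\sigma/(1+\sigma)}.$$
So both exponentials in (2), with $r=\ell$, decay faster than any power of $\tau$. The right side of (2) tends to $0$, and (2) fails. ∎

### A steady shear

**Proof of Theorem 3(c).** For $x=(x',x_n)\in B_1$ and $0<\varepsilon\le1$, put
$$\rho=|x'|^2+\varepsilon^2,\qquad f=\log\frac6\rho>1,\qquad u=e^{x_n}f,\qquad b=\Big(1+\frac{\Delta f}f\Big)e_n.$$
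Then $\operatorname{div}b=0$ and $-\Delta u+b\cdot\nabla u=0$. As $\varepsilon\to0$, the solutions stay bounded in $L^1(B_1)$, while $u(0)\to\infty$.

It remains to bound the drifts. We have $-\Delta f=4\varepsilon^2/\rho^2+2(n-3)/\rho$, and $\rho\log(6/\rho)$ is increasing on $(0,2]$. Hence
$$|b|\le1+\frac{4\varepsilon^2}{(|x'|^2+\varepsilon^2)^2}+\frac{2(n-3)}{|x'|^2\log(6/|x'|^2)}.$$
The second term has a finite $L^{(n-1)/2}(\mathbb R^{n-1})$ norm, which is independent of $\varepsilon$ by scaling. The third term vanishes if $n=3$. If $n\ge4$, it lies in $L^{(n-1)/2}(B_1)$, because
$$\int_0^1\frac{dr}{r\,(\log(6/r^2))^{(n-1)/2}}<\infty.\qquad∎$$
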